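\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Sobolev Loop Groups and Root Subgroup Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that root subgroup factorization gives topological
coordinates for the top stratum of $W^s(S^1,K)$, for every simply
connected compact simple group $K$ and every $s\ge 1/2$, with no
periodicity assumption on the order of the factors. The threshold
$1/2$ is sharp.
\end{abstract}
\maketitle

\setcounter{section}{-1}

\section{Introduction}

This paper extends Theorems \ref{old1} and \ref{old2} below from
smooth loops to the Sobolev scale, matching the smoothness of a
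loop exactly with the decay of its parameters.

Let $K$ be a simply connected compact simple Lie group, with
complexification $G$ and maximal torus $T=\exp(\mathfrak t)$. By a
\emph{wall} we mean a pair $\tau=(\alpha,d)$, where $\alpha$ is a
positive root and $d\ge1$ is an integer. If $i_\alpha$ is a root
homomorphism for $\alpha$, set
$$k_\tau(\zeta)=i_\alpha\left(a(\zeta)\begin{pmatrix}1&\zeta z^{-d}\\
-\bar\zeta z^d&1\end{pmatrix}\right),\qquad
a(\zeta)=(1+|\zeta|^2)^{-1/2}.$$
Fix a \emph{reduced order} $\tau_j=(\beta_j,d_j)$, $j\ge1$. This
is an enumeration of all the walls such that some walk through
adjacent alcoves, starting from the fundamental alcove, crosses
the hyperplane $\beta_j=d_j$ at step $j$. The order is
\emph{affine periodic} if the walk repeats itself up to
translation by an element of the coroot lattice. When the limit
exists, put
\begin{equation}\label{k12}
k_2(\zeta)=\lim_{n\to\infty}k_{\tau_n}(\zeta_n)\cdots k_{\tau_1}(\zeta_1),
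\qquad
k_1(\eta)=\mathbf w_0\,k_2(\eta_1,\eta_2,\dots)\,\mathbf w_0^{-1}\,\kappa .
\end{equation}
Here $\mathbf w_0\in K$ represents the longest Weyl group element,
and $\kappa\in K$ is a constant depending on finitely many further
parameters $\eta_j$, $j\le0$ (see Proposition \ref{finite}).

Pickrell and Pittman-Polletta proved the following two results in
\cite{PP}, for affine periodic orders. The first has a counterpart
for $k_1$, and the second is their main theorem.

\begin{theorem}\label{old1}
A smooth loop $k_2:S^1\to K$ equals $k_2(\zeta)$ for a rapidly
decreasing $\zeta$ if and only if, for every highest weight vector
$v$, the function $k_2^{-1}v$ extends holomorphically to the unit
disk $\Delta$, without zeros, and with value at $0$ a positive
multiple of $v$.
\end{theorem}

\begin{theorem}\label{old2}
A smooth loop $g:S^1\to K$ has a triangular factorization if and
only if $g=k_1(\eta)^*\exp(\chi)k_2(\zeta)$, where $\eta$ and
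$\zeta$ decrease rapidly and $\chi\in C^\infty(S^1,\mathfrak t)$.
\end{theorem}

They raised the problem of relating decay to regularity in other
function spaces. Let $W^s$ denote the $L^2$ Sobolev space, and
$w^s$ the space of sequences with
$\sum_{j\ge1}d_j^{2s}|\zeta_j|^2<\infty$. Our main result, Theorem
\ref{main}, is that \emph{for every $K$, every reduced order, and
every $s\ge1/2$, the map
$$(\eta,\chi,\zeta)\mapsto k_1(\eta)^*\exp(\chi)k_2(\zeta)$$
is a homeomorphism from $w^s\times W^s(S^1,\mathfrak t)\times w^s$
(with $\chi$ taken modulo the kernel of $\exp$) onto the open set
of $W^s$ loops which have a triangular factorization.} This is
false for every $s<1/2$. Nevertheless a measurable loop with a
triangular factorization still has canonical $\ell^2$ parameters.
If its Toeplitz operator is invertible, smoothness matches decay
for all $s>0$ (Theorem \ref{measurable}).

The closest earlier results concern $SU(2)$. In that case the
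exponent $s=1/2$ is due to Pickrell \cite{Pi2}, and the
topological statement at $s=1/2$ and the VMO theory are due to
Basor and Pickrell \cite{BP}. For $SU(2)$ the map $\zeta\mapsto
k_2(\zeta)$ is also known as the nonlinear Fourier transform. Its
$\ell^2$ theory is due to Tsai \cite{Ts} (see \cite{AMT}), and has
been extended to a block transform for $SU(2n)$ in \cite{ABOT}.
Mnatsakanyan \cite{Mn} proves a weighted $\ell^1$ theorem for
$SU(2)$, and the bound $\zeta_n=O(n^{-s})$ for $W^s$ data, $s\ge1$,
under outerness and Lipschitz hypotheses. In higher rank, the
implication from $\zeta\in w^1$ to $k_2\in W^1$ can be found in
\cite{CP}. Analogues in other settings are the
Golinskii--Ibragimov theorem (see \cite{Si}) and Zhou's theorem in
scattering theory \cite{Zh}. As far as we know, Theorem \ref{main}
is new for every $s$ when the rank exceeds one, and the exact
correspondence for $s\ne1/2$ is new even for $SU(2)$.

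Section \ref{notation} collects background. In Section
\ref{stripping} we adapt layer stripping to walks through alcoves.
Sections \ref{factors} and \ref{loops} contain the generalizations
of Theorems \ref{old1} and \ref{old2}. The main new ingredients
are the two approximation inequalities in Theorem \ref{approx} and
the oscillation estimate in Lemma \ref{osc}. The examples in the
final section show what fails below $s=1/2$, and why decay has to
be measured against $d_j$ instead of $j$.

\section{Notation and Background}\label{notation}

Constants implicit in $\lesssim$ and $\asymp$ depend only on $K$,
on $s$, and on any subscripts.

\subsection{Finite Dimensional Groups}

Let $N^\pm$ be the unipotent subgroups of $G$ for the positive and
negative roots, and $\mathfrak h_{\mathbb R}=i\mathfrak t$. The
simple roots, fundamental weights and fundamental coweights are
$\alpha_i,\Lambda_i,\Theta_i$, $1\le i\le r$. The $sl_2$-triple of
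$i_\alpha$ is $e_\alpha,h_\alpha,e_{-\alpha}$. The integer
$\Lambda_i(h_\alpha)\ge0$ is nonzero exactly when $\alpha_i$
occurs in $\alpha>0$. Long roots have squared length $2$.

Let $V_\Lambda$ be the irreducible unitary module with unit
highest weight vector $v_\Lambda$. Write $V_i,v_i$ when
$\Lambda=\Lambda_i$, and put
$$V=V_1\oplus\dots\oplus V_r,\qquad \mathbf v=(v_1,\dots,v_r).$$
The module $V$ is faithful and isomorphic to its conjugate. We
regard $G$ as a group of matrices on $V$. The stabilizer of
$\mathbf v$ in $K$ is trivial, so the orbit map is a smooth
embedding and
\begin{equation}\label{bilip}
|k-k'|\asymp|k^{-1}\mathbf v-k'^{-1}\mathbf v|,\qquad k,k'\in K.
\end{equation}
The torus multiplies the $v_i$ by arbitrary phases. By the Iwasawa
decomposition, the closure of $G\mathbf v$ is the affine variety
$$X=\{(t_1kv_1,\dots,t_rkv_r):k\in K,\ t_i\in\mathbb C\}.$$
The points of $X$ with unit components form $K\mathbf v$. A point
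$x\in X$ with all $\langle x_i,v_i\rangle\ne0$ is uniquely
$(\varphi_i\nu v_i)_i$, where $\varphi_i\in\mathbb C^*$ and
$\nu\in N^-$ are regular functions of $x$.

We need one fact about tensor products \cite{PRV}. If $\xi\in V$
has weight $\mu$ and $\Lambda$ is sufficiently dominant, there is
a $G$-map $S:V\otimes V_\Lambda\to V_{\Lambda+\mu}$ with
\begin{equation}\label{prv}
S(\psi\otimes v_\Lambda)=\langle\psi,\xi\rangle v_{\Lambda+\mu}
\quad\text{for all $\psi$ of weight $\mu$.}
\end{equation}

\subsection{Function Spaces}

We refer to \cite{Ga} and \cite{Pe} for Hardy spaces and VMO.
Write $f=\sum f_nz^n=f_-+f_0+f_+$, and let $P_\pm$ be the
projections onto $H_+=H^2$ and $H_-=H_+^\perp$. Functions in
$\overline{H^p}$ are extended holomorphically to the disk
$\Delta^*$ at $\infty$. Recall that $H^1\cap\overline{H^1}$
consists of constants.

A vector-valued $F\in H^\infty$ is \emph{coprime} if its
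components have no nonconstant common inner factor. Then for
scalar $q\in L^2$
\begin{equation}\label{coprime}
qF\in H_+\ \Longrightarrow\ q\in H_+,
\end{equation}
by Beurling's theorem applied to the weak-$*$ closed ideal
$\{\varphi\in H^\infty:\varphi q\in H_+\}$. Property
(\ref{coprime}) passes to tensor products. We call
$F'\in\overline{H^\infty}$ coprime if its conjugate is, and then
(\ref{coprime}) holds for $F'$ with $H_-$ in place of $H_+$.

For $N\ge1$ set
$$E_N(f)^2=\sum_{|n|>N}|f_n|^2,\qquad
\varepsilon_N(\zeta)^2=\sum_{d_j>N}|\zeta_j|^2 .$$
For $s>0$ and $L\ge1$,
\begin{equation}\label{tails}
\sum_{|n|>2L}|n|^{2s}|f_n|^2\lesssim\sum_{N\ge L}N^{2s-1}E_N(f)^2
\lesssim\sum_{|n|>L}|n|^{2s}|f_n|^2,
\end{equation}
and likewise for $\varepsilon_N$. Convergence in $W^s$ (or $w^s$)
amounts to convergence in $L^2$ (or $\ell^2$) with uniformly small
tails (\ref{tails}). For $s>1/2$, $W^s$ is a Banach algebra. For
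$0<s<1$, composition with a Lipschitz map preserves $W^s$ and is
continuous on it, by dominated convergence in the seminorm
$(\iint|f(x)-f(y)|^2|x-y|^{-1-2s})^{1/2}$. Hence
\begin{equation}\label{mult}
(k_1,\chi,k_2)\mapsto k_1^*\exp(\chi)k_2\quad\text{is continuous
in $W^s$, for every $s>0$.}
\end{equation}

For $w\in\Delta$ let $\mu_w$ be harmonic measure, and define the
Garsia oscillation by
$$\operatorname{osc}_w(f)^2=\int|f|^2d\mu_w-\Big|\int f\,d\mu_w\Big|^2
=\frac12\iint|f(x)-f(y)|^2d\mu_w(x)\,d\mu_w(y).$$
Then $f\in VMO$ if and only if $\operatorname{osc}_w(f)\to0$ as
$|w|\to1$. Also
\begin{equation}\label{average}
\frac1{2\pi}\int_0^{2\pi}\operatorname{osc}_{te^{i\theta}}(f)^2d\theta
=\sum_n(1-t^{2|n|})|f_n|^2 .
\end{equation}
We will use that $W^{1/2}\subset VMO$, and that $e^{f_+}\in H^2$
for scalar $f\in VMO$. If $f\in VMO\cap L^\infty$, then $f\in
H^\infty+C(S^1)$, so $P_-fP_+$ is compact on $L^p$ for
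$1<p<\infty$.

\subsection{Triangular Factorization}

\begin{definition}
A \emph{triangular factorization} of a measurable $g:S^1\to K$ is
a factorization $g=lmau$, where $m\in T$, $a\in\exp(\mathfrak
h_{\mathbb R})$, and $l:\Delta^*\to G$, $u:\Delta\to G$ are
holomorphic, with $l^{\pm1}\in\overline{H^2}$, $u^{\pm1}\in H^2$,
$l(\infty)\in N^-$ and $u(0)\in N^+$.
\end{definition}

Let $A(g)=P_+gP_+$ be the Toeplitz operator on $V$-valued $H_+$.
The next lemma is standard in substance. It shows in particular
that for smooth $g$ the factors are smooth, so that the definition
agrees with that of \cite{PP}.

\begin{lemma}\label{birkhoff}
Suppose $g\in VMO(S^1,K)$.

(a) If $A(g)$ is injective, then it is invertible, and
$g=LU^{-1}$, where $U=A(g)^{-1}(1)$ and $L$ are $G$-valued,
$L(\infty)=1$, and $U^{\pm1}\in H^p$, $L^{\pm1}\in\overline{H^p}$
for all $p<\infty$. If $g\in W^s$ with $s>1/2$, then $U\in W^s$,
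and $U$ depends continuously on $g$.

(b) The loop $g$ has a triangular factorization if and only if
$A(g)$ is injective and $\langle U(0)^{-1}v_i,v_i\rangle\ne0$ for
all $i$. In that case $U^{-1}=l(\infty)mau$.

(c) Such loops form an open subset of $W^{1/2}(S^1,K)$, on which
$l(\infty)$, $m$ and $a$ are continuous.
\end{lemma}

\begin{proof}
(a) If $A(g)^*f=0$, then $\overline{zg^*f}\in\ker A(\bar g)$.
Since $V\cong\overline V$, it follows that $A(g)^*=A(g^*)$ is
injective. On $H^p$, $2\le p<\infty$, the operators $A(g^*)A(g)$
and $A(g)A(g^*)$ are therefore injective compact perturbations of
the identity. So $A(g)$ is invertible on these spaces. For $g\in
W^s$, $s>1/2$, the same holds on $P_+W^s$, where compactness
follows by polynomial approximation of $g$. This gives the last
assertion.

Put $L=gU\in1+H_-$, and let $\tilde U,\tilde L$ be the
corresponding matrices for $\bar g$. Then $\tilde U^tU=\tilde
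L^tL$ is constant, equal to $1$. This gives the claims about
inverses. If $t$ is a $G$-invariant tensor over $V$, then
$U^{-1}t=L^{-1}t$ is constant, equal to $t$. A reductive group is
the joint stabilizer of its invariant tensors
\cite[Proposition 3.1]{De}, so $U$ and $L$ are $G$-valued.

(b) If $g=lmau$ and $A(g)f=0$, then $mauf=l^{-1}gf$ is constant
and vanishes at $\infty$, so $f=0$. The formula for $U$ follows
from injectivity, and shows that $U(0)^{-1}$ is in the big cell of
$G$. Conversely, if $U(0)^{-1}=l_0mau_0$ is in the big cell, take
$l=Ll_0$ and $u=u_0U(0)U^{-1}$.

(c) The operator $P_-gP_+$ is Hilbert--Schmidt, continuously in
$g\in W^{1/2}$, and
\begin{equation}\label{hs}
A(g)^*A(g)=1-(P_-gP_+)^*(P_-gP_+).
\end{equation}
So near a loop with invertible $A(g)$, the Toeplitz operators are
uniformly bounded below, hence invertible by (a). They are
strongly continuous, and so are their inverses. Thus $U(0)$ is
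continuous, and (b) applies.
\end{proof}

\section{Reduced Orders and Layer Stripping}\label{stripping}

All alcoves considered lie in the positive Weyl chamber of
$\mathfrak h_{\mathbb R}$, and $C_0$ is the fundamental alcove.
Let $R(C)$ be the set of walls $(\alpha,d)$ with $\alpha>d$ on
$C$, and write $C\le C'$ if $R(C)\subset R(C')$. In this case a
minimal walk from $C$ to $C'$ crosses precisely the walls in
$R(C')\setminus R(C)$, once each. Preceding it by a minimal walk
from $C_0$ to $C$ gives a minimal walk. The alcoves of our fixed
reduced order are denoted $C_0,C_1,C_2,\dots$.

We use the following algebraic facts; see \cite{Lu},
\cite[Proposition 3]{Pi1}, and the proof of
\cite[Theorem 3.1]{PP}. (Other choices of root homomorphisms only
change the phases of the parameters.)

\begin{proposition}\label{finite}
(a) Suppose a minimal walk from $C_0$ to $C$ crosses the walls
$\rho_1,\dots,\rho_n$. Let $N_C$ be the group with Lie algebra
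spanned by the $z^{-d}e_\alpha$, $(\alpha,d)\in R(C)$. Then
$k_{\rho_n}(\zeta_n)\cdots k_{\rho_1}(\zeta_1)$ has a triangular
factorization $lau$ with $l\in N_C$ and $u$ polynomial, and
$\zeta\mapsto l$ is a bijection $\mathbb C^n\to N_C$.

(b) The analogous product $\kappa$ of constant factors, taken
along a reduced word for the longest Weyl group element, is a
homeomorphism from its parameter space $\mathbb C^{\dim N^+}$ onto
$\{\kappa\in K:\langle\kappa v_i,v_i\rangle>0\text{ for all }i\}$.
\end{proposition}

A unitary loop $lau$ is determined by $l$. Hence the set $P(C)$ of
products in (a) depends only on $C$, and not on the walk.

Let $x$ be a point of the open positive chamber. If $\xi\in V_i$
has weight $\mu$, we give $\xi z^n$ the \emph{$x$-degree}
$n-(\Lambda_i-\mu)(x)$. The operator $z^ne_{\pm\alpha}$ raises
this degree by $n\pm\alpha(x)$.

\begin{definition}
$\mathcal A(x)$ is the set of germs at $z=0$ of meromorphic maps
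$F=(F_i)$ into $X$ such that all terms of each $F_i$ have
$x$-degree $\ge0$, and the coefficient $c_i(F)$ of $v_iz^0$ is
positive.
\end{definition}

Such a germ is holomorphic, with $F_i(0)=c_i(F)v_i$. Any
holomorphic germ into $X$ with such a value at $0$ can be written
\begin{equation}\label{nu}
F_i=\varphi_i\exp\Big(\sum_{\beta>0}\nu_\beta e_{-\beta}\Big)v_i,
\qquad\varphi_i(0)>0,\quad\nu_\beta(0)=0,
\end{equation}
and we claim that
\begin{equation}\label{order}
F\in\mathcal A(x)\iff\operatorname{ord}_0\nu_\beta\ge\beta(x)
\text{ for all }\beta>0.
\end{equation}
The implication from right to left is clear. For the converse,
choose $i$ with $e_{-\beta}v_i\ne0$. The component of weight
$\Lambda_i-\beta$ in $F_i/\varphi_i$ is $\nu_\beta e_{-\beta}v_i$,
plus multiples of products $\nu_{\beta'}\nu_{\beta''}\cdots$ over
lower roots with sum $\beta$. Now use induction on the height.

By (\ref{order}), $\mathcal A(x)$ is the same for all $x$ in an
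alcove $C$. We denote it by $\mathcal A(C)$. Every germ (\ref{nu})
lies in $\mathcal A(C_0)$, and $\mathbf v$ lies in every $\mathcal
A(C)$. For $SU(2)$ the next lemma is the familiar step of Schur's
algorithm, or layer stripping \cite{TT,Ts}.

\begin{lemma}\label{step}
Let $C\le C'$ be adjacent along $\tau=(\alpha,d)$. Then
$$\mathbb C\times\mathcal A(C')\to\mathcal A(C):\quad
(\zeta,F')\mapsto F=k_\tau(\zeta)^{-1}F'$$
is a bijection, and $c_i(F)=a(\zeta)^{\Lambda_i(h_\alpha)}c_i(F')$.
The parameter $\zeta$ is a continuous function of finitely many
Taylor coefficients of $F$.
\end{lemma}

\begin{proof}
Let $y$ be an interior point of the common face, so that
$\alpha(y)=d$ and no other positive root is integral at $y$. By
(\ref{order}), $\mathcal A(C)=\mathcal A(y)$. For $F$ in this set,
the part of $F_i$ of $y$-degree zero is
$$c_i(F)\exp(tz^de_{-\alpha})v_i,$$
where $t=t(F)$ is the coefficient of $z^d$ in $\nu_\alpha$. Again
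by (\ref{order}), $\mathcal A(C')$ is the subset on which $t=0$.
Now $k_\tau(\zeta)$ preserves the $y$-degree, and
$$k_\tau(\zeta)^{-1}=\exp(\bar\zeta z^de_{-\alpha})\,
a(\zeta)^{h_\alpha}\exp(-\zeta z^{-d}e_\alpha).$$
Hence $k_\tau(\zeta)^{-1}$ maps $\mathcal A(C')$ bijectively onto
$\{F\in\mathcal A(C):t(F)=\bar\zeta\}$, and multiplies $c_i$ by
$a(\zeta)^{\Lambda_i(h_\alpha)}$.
\end{proof}

Let $F\in\mathcal A(C_0)$. Iterating the lemma along the fixed
order produces a sequence $\zeta$, which we call the
\emph{parameters} of $F$. More generally, for every alcove $C$
there is a unique $p_C\in P(C)$ with $p_CF\in\mathcal A(C)$. Set
$$\Phi_i(C)=-\log c_i(p_CF).$$
It is important that this does not depend on a walk. If $C\le C'$,
then by using a walk to $C'$ through $C$ we get
\begin{equation}\label{increment}
\Phi_i(C)-\Phi_i(C')=\sum_{(\alpha,d)\in R(C')\setminus R(C)}
\Lambda_i(h_\alpha)\,t_{\alpha,d},
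\end{equation}
with numbers $t_{\alpha,d}\ge0$ which are independent of $i$.

\section{Generalizations of Theorem \ref{old1}}\label{factors}

\begin{theorem}\label{l2}
For $\zeta\in\ell^2$ the limit in (\ref{k12}) exists in $L^2$. For
a measurable $k_2:S^1\to K$ these conditions are equivalent:

($a_2$) Each $F_i=k_2^{-1}v_i$ is a coprime element of $H^\infty$,
and $F_i(0)=c_iv_i$ with $c_i>0$.

($b_2$) $k_2=k_2(\zeta)$ for some $\zeta\in\ell^2$.

The map $\zeta\mapsto k_2(\zeta)$ is a homeomorphism from $\ell^2$
onto its image in $L^2$, and
\begin{equation}\label{plancherel}
c_i=\prod_ja(\zeta_j)^{\Lambda_i(h_{\beta_j})}.
\end{equation}

For a measurable $k_1:S^1\to K$ these conditions are equivalent:

($a_1$) Each $F_i'=k_1^{-1}v_i$ is a coprime element of
$\overline{H^\infty}$, and $\langle F_i'(\infty),v_i\rangle>0$.

($b_1$) $k_1=k_1(\eta)$ for some $\eta\in\ell^2$.

Here $\eta$ is unique, and
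$\kappa^{-1}v_i=F_i'(\infty)/|F_i'(\infty)|$.
\end{theorem}

\begin{proof}
Let $p_n$ be the $n$th partial product, and for $n<n'$ let
$p=p_{n'}p_n^{-1}$. By Lemma \ref{step}, $p^{-1}\mathbf v$ is a
polynomial in $\mathcal A(C_n)$, and
$$\|p^{-1}v_i-v_i\|_2^2=2-2\prod_{n<j\le n'}a(\zeta_j)^{\Lambda_i(h_{\beta_j})}
\lesssim\sum_{j>n}|\zeta_j|^2 .$$
By (\ref{bilip}), $p_n$ converges in $L^2$, uniformly on compact
subsets of $\ell^2$. So $k_2(\zeta)$ exists and is continuous in
$\zeta$. Letting $n'\to\infty$, we see that
$F^\zeta=k_2(\zeta)^{-1}\mathbf v$ lies in $H^\infty$ and
satisfies (\ref{plancherel}), and that $p_nF^\zeta\in\mathcal
A(C_n)$. Thus $F^\zeta$ has parameters $\zeta$.

Now let $F\in H^\infty$ be any function with boundary values in
$K\mathbf v$ and $F_i(0)=c_iv_i$, $c_i>0$. The equations of $X$
hold on the circle, hence in $\Delta$, so $F\in\mathcal A(C_0)$.
Let $\zeta$ be its parameters. Each $p_nF_i$ is in $H^\infty$ with
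unit boundary values, so $c_i(p_nF)\le1$. By Lemma \ref{step} the
partial products in (\ref{plancherel}) are at least $c_i$.
Therefore $\zeta\in\ell^2$, and $p_nF_i\to k_2(\zeta)F_i$ in
$L^2$. The components of $p_nF_i$ orthogonal to $v_i$ vanish at
$0$ to order at least $\inf_{C_n}\alpha_i$, which tends to
infinity. So the limit is a scalar function times $v_i$, that is,
\begin{equation}\label{inner}
F_i=\theta_iF_i^\zeta,\qquad\theta_i\text{ inner},\quad\theta_i(0)>0 .
\end{equation}
This proves that ($a_2$) implies ($b_2$).

Conversely, suppose inner functions $\theta_i$ divide the
$F_i^\zeta$. We may assume $\theta_i(0)>0$. Multiplying the
components by scalar germs which are positive at $0$ preserves
each $\mathcal A(C)$, so $(F_i^\zeta/\theta_i)$ also has
parameters $\zeta$. By (\ref{inner}), $1/\theta_i$ is inner, so
$\theta_i=1$. This proves ($a_2$).

If a sequence converges in $L^2$ within the image, then each
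$\zeta_j$ converges, by Lemma \ref{step}. By (\ref{plancherel}) so
does $\sum_{i,j}\Lambda_i(h_{\beta_j})\log(1+|\zeta_j|^2)$, to the
sum of the termwise limits. By Scheff\'e's lemma these series have
uniformly small tails, and the parameters converge in $\ell^2$.

Finally assume ($a_1$). Since $F'(\infty)\in X$ has nonzero
components, $F_i'(\infty)=t_i\kappa^{-1}v_i$ for unique $t_i>0$
and $\kappa\in K$, and $\kappa$ is as in Proposition
\ref{finite}(b). Put $k=\mathbf w_0^{-1}k_1\kappa^{-1}\mathbf
w_0$. Then
$$k^{-1}(\mathbf w_0^{-1}v_i)=\mathbf w_0^{-1}\kappa F_i' .$$
There are a permutation $i\mapsto i^*$ and antiunitary $K$-maps
$V_i\to V_{i^*}$ taking the lowest weight vector $\mathbf
w_0^{-1}v_i$ to $v_{i^*}$. Applying them shows that $k$ satisfies
($a_2$), which gives ($b_1$). These steps are reversible.
\end{proof}

\begin{theorem}\label{approx}
There is an integer $b$, depending only on $K$, such that the
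following hold for $\zeta\in\ell^2$, $k_2=k_2(\zeta)$,
$F=k_2^{-1}\mathbf v$ and $N\ge1$.

(a) $E_{bN}(k_2)\lesssim\varepsilon_N(\zeta)$.

(b) If $|F_i|\ge\delta>0$ on $\Delta$ for all $i$, then
$\varepsilon_{bN}(\zeta)\lesssim_\delta E_N(F)$.

(c) For every $s>0$, $\zeta\mapsto k_2$ maps $w^s$ continuously to
$W^s$. If $s\ge1/2$, or if the hypothesis of (b) holds, then
$$\zeta\in w^s\iff k_2\in W^s\iff F\in W^s.$$

The same is true for $k_1(\eta)$, with $\Delta^*$ in place of
$\Delta$.
\end{theorem}

\begin{proof}
The end of the preceding proof reduces the case of $k_1$ to that
of $k_2$. Let $n_i$ be the index of the wall $(\alpha_i,N)$. Then
$\alpha_i>N$ on $C_{n_i}$, and $\alpha_i<N+1$ on $C_n$ for $n\le
n_i$. By (\ref{plancherel}) and Lemma \ref{step},
\begin{equation}\label{phi}
\Phi_i(C_{n_i})=\frac12\sum_{j>n_i}\Lambda_i(h_{\beta_j})\log(1+|\zeta_j|^2).
\end{equation}

(a) If $\alpha_i$ occurs in $\beta_j$, then $\beta_j>N$ on
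$C_{n_i}$. So only walls with $d_j>N$ contribute to (\ref{phi}),
and $\Phi_i(C_{n_i})\lesssim\varepsilon_N^2$. The alcoves
$C_{n_i}$ may be very far apart. The idea is to leave the given
walk and move all $r$ estimates to the single alcove
$$D=C_0+y,\qquad y=(N+1)(\Theta_1+\dots+\Theta_r).$$

Number the simple roots so that $n_1<\dots<n_r$. We show by
induction on $i$ that $\Phi_i(D)\lesssim\varepsilon_N^2$. On
$C_{n_i}$ we have $\alpha_q<N+1$ for all $q\ge i$. Hence, for a
large integer $L$, the alcove $D'=D+L\sum_{q<i}\Theta_q$ satisfies
both $C_{n_i}\le D'$ and $D\le D'$. If $(\alpha,d)\in
R(D')\setminus R(D)$, then some $\alpha_q$ with $q<i$ occurs in
$\alpha$, so
$\Lambda_i(h_\alpha)\lesssim\sum_{q<i}\Lambda_q(h_\alpha)$. Also
$\Phi_q(D')\ge0$, because $p_{D'}F_q\in H^\infty$ has unit
boundary values. Thus (\ref{increment}) gives
$$\Phi_i(D')\le\Phi_i(C_{n_i}),\qquad
\Phi_i(D)-\Phi_i(D')\lesssim\sum_{q<i}\big(\Phi_q(D)-\Phi_q(D')\big)
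\le\sum_{q<i}\Phi_q(D).$$
This completes the induction. By (\ref{bilip}),
$$\|k_2-p_D\|_2^2\lesssim\sum_i\|p_DF_i-v_i\|_2^2
=\sum_i(2-2e^{-\Phi_i(D)})\lesssim\varepsilon_N^2 .$$

It remains to see that the Laurent polynomial $p_D$ has degree
$O(N)$. It is a product of $n=|R(D)|\lesssim N$ factors. Let $y_j$
lie on the $j$th face crossed by a minimal walk to $D$. At
$z=e^{i\theta}$ the $j$th factor is $e^{-i\theta
y_j}\gamma_je^{i\theta y_j}$, with $\gamma_j\in K$ constant. So
the frequencies of the product are
$\lesssim|y_1|+\sum|y_{j+1}-y_j|+|y_n|\lesssim n$.

(b) Fix $i$, and put $C=C_{n_i}$, $p=p_C$ and $c=e^{-\Phi_i(C)}$.
Write $p=lau$ as in Proposition \ref{finite}(a). For $x\in C$ the
group $N_C$ does not lower $x$-degrees, and every weight
$\mu\ne\Lambda_i$ of $V_i$ has
$(\Lambda_i-\mu)(x)\ge\alpha_i(x)>N$. Therefore
$l^{-1}pF_i=\varphi v_i+O(z^{N+1})$ for a scalar holomorphic germ
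$\varphi$. Applying $u^{-1}a^{-1}$ and using $lv_i=v_i$, we get
$$F_i=\varphi\,p^{-1}v_i+O(z^{N+1}).$$
Evaluation at $0$, with Lemma \ref{step}, shows that
$\varphi(0)=c$. Let $\psi\in H_-$ be the principal part of
$z^{-N-1}/\varphi$. Then
\begin{equation}\label{test}
\|P_-(\psi F_i)\|_2=\|P_-(z^{-N-1}p^{-1}v_i)\|_2\le1 .
\end{equation}

By Carleson's corona theorem \cite[Chapter VIII]{Ga} there is
$Q\in H^\infty(V_i^*)$ with $Q\cdot F_i=1$ and $\|Q\|_\infty\le
B=B(\delta)$. For scalar $f\in H_-$ we have $f=P_-(Q\cdot
P_-(fF_i))$. Since $|F_i|=1$ on $S^1$, it follows that
$$\|P_+(fF_i)\|_2^2\le(1-B^{-2})\|f\|_2^2 .$$
Write $\psi=c^{-1}z^{-N-1}+f$, an orthogonal sum, and note that
$\|P_+(z^{-N-1}F_i)\|_2=E_N(F_i)$. By (\ref{test}) and the
Cauchy--Schwarz inequality,
\begin{align*}
c^{-2}+\|f\|_2^2=\|\psi F_i\|_2^2
&\le1+\big(c^{-1}E_N(F_i)+(1-B^{-2})^{1/2}\|f\|_2\big)^2\\
&\le1+B^2c^{-2}E_N(F_i)^2+\|f\|_2^2 .
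\end{align*}
Thus $1-c^2\le B^2E_N(F_i)^2$. As $c\ge|F_i(0)|\ge\delta$, we
obtain $\Phi_i(C_{n_i})\lesssim_\delta E_N(F_i)^2$.

Suppose the index $j$ has a nonzero coefficient in none of the
sums (\ref{phi}). Then $j\le n_i$, and so $\alpha_i<N+1$ on $C_j$,
for every $\alpha_i$ occurring in $\beta_j$. Hence
$d_j<(N+1)\operatorname{height}(\beta_j)\le bN$, if $b$ is large
enough. Finally $1+|\zeta_j|^2\le\delta^{-2}$ for all $j$ by
(\ref{plancherel}), so
$|\zeta_j|^2\lesssim_\delta\log(1+|\zeta_j|^2)$. Summing over $i$
proves (b).

(c) We have $E_N(F)\lesssim E_N(k_2)$, since $k_2^{-1}=k_2^*$. In
view of (a), (b), (\ref{tails}) and continuity in $L^2$, it
suffices to check that $F\in W^{1/2}$ implies the hypothesis of
(b). Now $1-|F_i(w)|^2=\operatorname{osc}_w(F_i)^2\to0$ as
$|w|\to1$, and $F_i$ has no zeros because it is coprime.
\end{proof}

\section{Generalizations of Theorem \ref{old2}}\label{loops}

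We consider factorizations
\begin{equation}\label{rsf}
g=k_1(\eta)^*\exp(\chi)k_2(\zeta),\qquad\eta,\zeta\in\ell^2,\quad
\chi\in L^2(S^1,\mathfrak t),
\end{equation}
where $\chi_0$ is always taken modulo the kernel of
$\exp:\mathfrak t\to T$. For a unitary representation $\pi$ of
$K$, define $m_\pi$ by
$\operatorname{tr}(\pi(x)\pi(y))=m_\pi\langle x,y\rangle$.

\begin{theorem}\label{main}
Suppose $s\ge1/2$.

(a) For $g\in W^s(S^1,K)$ these conditions are equivalent:

(i) $g$ has a triangular factorization.

(ii) $g$ has a factorization (\ref{rsf}) with $\eta,\zeta\in w^s$
and $\chi\in W^s$.

(b) The map $(\eta,\chi,\zeta)\mapsto g$ is a homeomorphism from
the space of all parameters as in (ii) onto the set of loops as in
(i). This set is open in $W^s(S^1,K)$.

(c) For these loops,
$\det\big(A(\pi(g))^*A(\pi(g))\big)=e^{-m_\pi\mathcal E}$, where
$$\mathcal E=\sum_{j\ge1}\frac{2d_j}{\langle\beta_j,\beta_j\rangle}
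\log\big((1+|\eta_j|^2)(1+|\zeta_j|^2)\big)+\sum_{n\ge1}n|\chi_n|^2 .$$
\end{theorem}

We deduce this from a result about rougher loops.

\begin{theorem}\label{measurable}
Suppose $g:S^1\to K$ is measurable.

(a) If $g$ has a triangular factorization, then it has a unique
factorization (\ref{rsf}) such that $e^{\pm\Lambda_i(\chi_+)}\in
H^2$ for all $i$.

(b) If in addition $A(g)$ is invertible, then for every $s>0$
$$g\in W^s\iff\eta,\zeta\in w^s\text{ and }\chi\in W^s .$$

(c) A loop $g\in VMO$ has a triangular factorization if and only
if it has a factorization (\ref{rsf}) with $k_1,\chi,k_2\in VMO$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{measurable}(a)]
We recast the Iwasawa construction of \cite{PP} as an inner--outer
factorization. Let $g=lmau$ and $f_i=u^{-1}v_i\in H^2$, so that
$f_i(0)=v_i$ and $gf_i=(ma)^{\Lambda_i}lv_i$. Let $\omega_i$ be
the outer function with $|\omega_i|=|f_i|$ on $S^1$ and
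$\omega_i(0)>0$. Put
\begin{equation}\label{FF}
F_i=f_i/\omega_i,\qquad F_i'=a^{\Lambda_i}lv_i/\bar\omega_i,\qquad
\lambda_i=m^{\Lambda_i}\bar\omega_i/\omega_i .
\end{equation}
Then $gF_i=\lambda_iF_i'$. The identity $\langle
uf_i,v_i\rangle=1$ shows that $\omega_i^{-1}\in H^2$ and that
$F_i\in H^\infty$ is coprime. In the same way, using $l^{-1}$,
$F_i'\in\overline{H^\infty}$ is coprime. On $S^1$ both $F$ and
$F'$ lie in $X$ and have unit components. So $F=k_2^{-1}\mathbf v$
and $F'=k_1^{-1}\mathbf v$, for loops satisfying ($a_2$) and
($a_1$). Since $\log|\omega_i|\in L^2$, we can define $\chi\in
L^2(S^1,\mathfrak t)$ by
$$\exp(\chi_0)=m,\qquad e^{-\Lambda_i(\chi_+)}=\omega_i/\omega_i(0).$$
Then $e^{\Lambda_i(\chi)}=\lambda_i$, so $gk_2^{-1}\mathbf
v=k_1^{-1}\exp(\chi)\mathbf v$. By Theorem \ref{l2} this is
(\ref{rsf}).

Conversely, any factorization as in (a) gives
\begin{equation}\label{ftilde}
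\tilde f_i:=e^{-\Lambda_i(\chi_+)}k_2^{-1}v_i\in H^2,\qquad
g\tilde f_i=e^{\Lambda_i(\chi_0+\chi_-)}k_1^{-1}v_i\in\overline{H^2}.
\end{equation}
Hence $u\tilde f_i=(ma)^{-1}l^{-1}g\tilde f_i$ is constant, and
evaluation at $0$ shows that $\tilde f_i$ is a positive multiple
of $f_i$. This determines $\chi_+$ and $k_2$. The positivity in
($a_1$) then determines $\exp(\chi_0)$, and hence $k_1$.
\end{proof}

The next lemma is in the spirit of the recovery theorems of Peller
and Khrushchev for unimodular functions (see
\cite[Chapter 7]{Pe}).

\begin{lemma}\label{osc}
In the situation of Theorem \ref{measurable}(a), suppose
$\|A(g)^{-1}\|\le M$. Then $|F_i|\gtrsim_M1$ on $\Delta$,
$|F_i'|\gtrsim_M1$ on $\Delta^*$, and
$$\operatorname{osc}_w(k_1)+\operatorname{osc}_w(\chi)+\operatorname{osc}_w(k_2)
\lesssim_M\operatorname{osc}_w(g),\qquad w\in\Delta.$$
\end{lemma}

\begin{proof}
Let $\gamma$ be any unitary matrix loop with
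$\|A(\gamma)^{-1}\|\le M$. We claim that
\begin{equation}\label{key}
f\in H^2,\ \gamma f\in\overline{H^2}\quad\Longrightarrow\quad
\operatorname{osc}_w(f)\le M\operatorname{osc}_w(\gamma)\,|f(w)|.
\end{equation}
For $w=0$ this follows from
$$A(\gamma)\big(z^{-1}(f-f(0))\big)=-P_+\big(z^{-1}(\gamma-\gamma_0)f(0)\big).$$
In general, compose with an automorphism $\phi$ of $\Delta$ such
that $\phi(0)=w$. This does not change $M$, because the unitary
operator $f\mapsto(\phi')^{1/2}f\circ\phi$ commutes with $P_+$.

Apply (\ref{key}) to $g$ and $f_i=\omega_iF_i$. It gives
$$|\omega_i(w)|^2\le\int|f_i|^2d\mu_w
\le|\omega_i(w)|^2|F_i(w)|^2\big(1+M^2\operatorname{osc}_w(g)^2\big).$$
Since $\operatorname{osc}_w(g)\lesssim1$, this bounds $|F_i(w)|$
from below. It also gives
$$\operatorname{osc}_w(F_i)^2=1-|F_i(w)|^2\le M^2\operatorname{osc}_w(g)^2 .$$
The same argument for $\bar g^{-1}$ and $\overline{gf_i}$ treats
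$F_i'$. By (\ref{bilip}) this settles $k_1$ and $k_2$. Since
$\lambda_i=\langle gF_i,F_i'\rangle$, we also have
$\operatorname{osc}_w(\lambda_i)\lesssim_M\operatorname{osc}_w(g)$.

For scalar $q\in H^2$ we have $A(g)(qF_i)=P_+(F_i'\,A(\lambda_i)q)$,
and hence $\|q\|_2\le M\|A(\lambda_i)q\|_2$. The range of
$A(\lambda_i)$ contains $P_+(\bar\omega_iq)$ for every polynomial
$q$, and therefore all polynomials. So $A(\lambda_i)$ and its
adjoint have inverses of norm at most $M$. Apply (\ref{key}) to
the pairs $(\lambda_i,\omega_i)$ and
$(\bar\lambda_i,\omega_i^{-1})$. With
$Y=\log|\omega_i/\omega_i(w)|$ we find
$$4\int Y^2d\mu_w\le\int(e^{2Y}+e^{-2Y}-2)\,d\mu_w
\le2M^2\operatorname{osc}_w(\lambda_i)^2 .$$
Up to an additive constant, $\Lambda_i(\chi)$ is $-2\sqrt{-1}$
times the harmonic conjugate of $Y$. Harmonic conjugation
preserves $\operatorname{osc}_w$, so the left side equals
$\operatorname{osc}_w(\Lambda_i(\chi))^2$.
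\end{proof}

\begin{proof}[Proof of Theorem \ref{measurable}(b) and (c)]
(b) The implication from right to left follows from Theorem
\ref{approx}(c) and (\ref{mult}). Suppose $g\in W^s$. By Theorem
\ref{approx}(c) and the lower bounds in Lemma \ref{osc}, it
suffices to show that $F,F',\chi\in W^s$.

For $s\le1/2$, square the inequality in Lemma \ref{osc} and
average it using (\ref{average}). If $s=1/2$, divide by $1-t^2$
and let $t\uparrow1$. If $s<1/2$, integrate in $t$, using
$$\int_0^1(1-t^{2|n|})(1-t)^{-1-2s}dt\asymp|n|^{2s}.$$
For $s>1/2$, Lemma \ref{birkhoff} shows that $f_i\in W^s$, and
$f_i$ has no zeros on $S^1$ because $U$ is continuous and
$G$-valued. Hence $\log|f_i|$, $\chi$, $\omega_i^{\pm1}$, $F_i$
and $F_i'=\bar\lambda_igF_i$ all lie in the Banach algebra $W^s$.
We note for later use that they depend continuously on $g$.

(c) Necessity follows from Lemmas \ref{birkhoff} and \ref{osc}.
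For sufficiency we first prove that $A(g)$ is injective. The
argument is modeled on the one with exterior powers in the proof
of \cite[Theorem 3.2]{PP}. For dominant $\Lambda$ put
$F_\Lambda=k_2^{-1}v_\Lambda$ and $F_\Lambda'=k_1^{-1}v_\Lambda$.
These are tensor products of the $F_i$ and of the $F_i'$, so they
have property (\ref{coprime}) for $H_+$ and $H_-$, respectively.

Suppose $0\ne f\in H_+$ and $gf\in H_-$. Let $\psi=k_2f$. Among
the weights for which $\psi$ has a nonzero component, choose $\mu$
minimal in the root order. Choose $\xi$ of weight $\mu$ such that
$q=\langle\psi,\xi\rangle$ is not zero in $L^2$, and let $S$ be as
in (\ref{prv}). If $\psi'$ has weight $\mu'$, then
$S(\psi'\otimes v_\Lambda)=0$ unless $\mu'\le\mu$. So
$S(\psi\otimes v_\Lambda)=qv_{\Lambda+\mu}$, and similarly with
$\exp(\chi)\psi=k_1gf$ and $e^{\mu(\chi)}q$ in place of $\psi$ and
$q$. By equivariance,
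$$qF_{\Lambda+\mu}=S(f\otimes F_\Lambda)\in H_+,\qquad
e^{\mu(\chi)}qF_{\Lambda+\mu}'=S(gf\otimes F_\Lambda')\in H_- .$$
Thus $q\in H_+$ and $e^{\mu(\chi)}q\in H_-$. Since $\chi\in VMO$,
the function
$$e^{\mu(\chi_+)}q=e^{-\mu(\chi_0+\chi_-)}\cdot e^{\mu(\chi)}q$$
lies in $H^1\cap\overline{H^1}$ and vanishes at $\infty$. So
$q=0$, a contradiction.

Now write $g=LU^{-1}$ as in Lemma \ref{birkhoff}(a). By
(\ref{ftilde}), $U^{-1}\tilde f_i=L^{-1}g\tilde f_i$ is constant.
Comparing its values at $0$ and $\infty$ gives
$$c_iU(0)^{-1}v_i=e^{\Lambda_i(\chi_0)}F_i'(\infty).$$
By ($a_1$) the right side is not orthogonal to $v_i$, so Lemma
\ref{birkhoff}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{approx}(c) and (\ref{mult}), the map in (b) is
defined and continuous. Since $W^s\subset VMO$, part (a) follows
from Theorem \ref{measurable}, the invertibility of $A(g)$ being
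supplied by Lemma \ref{birkhoff}. The condition on $\chi_+$ in
Theorem \ref{measurable}(a) is automatic in VMO, so the map is
injective. Its image is open by Lemma \ref{birkhoff}(c).

Both sides of (c) are continuous in the parameters for $s=1/2$, by
(\ref{hs}). So we may suppose that $\eta,\zeta$ are finitely
supported and $\chi$ is a trigonometric polynomial. In this case
the formula is a combination of known results. Let $|\sigma_0|$ be
the modulus of the vacuum coefficient of the basic representation.
The determinant equals $|\sigma_0|(g)^{2m_\pi}$
\cite[Chapter 10]{PS}. By \cite[Theorems 4.1(b) and 3.1]{PP},
$$|\sigma_0|(g)=|\sigma_0|(k_1)\,|\sigma_0|(\exp\chi)\,|\sigma_0|(k_2),\qquad
|\sigma_0|(k_2)=\prod_{j\ge1}a(\zeta_j)^{2d_j/\langle\beta_j,\beta_j\rangle},$$
and likewise for $k_1$. The second formula is stated there for
every reduced order. The first applies because, by Proposition
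\ref{finite}, our finite products are also finite products for a
periodic order. For the middle factor, apply the Szeg\H{o}--Widom
formula $\det(A(e^{-f})A(e^f))=\exp\sum_{n>0}nf_nf_{-n}$ \cite{Wi}
to $f=\mu(\chi)$, for each weight $\mu$ of $\pi$. This proves (c).

It remains to prove that the inverse map is continuous. Let
$g^{(n)}\to g$ within the image, first for $s=1/2$. We have
$\exp(\chi_0)=m$ and, by (\ref{FF}),
$\kappa^{-1}v_i=l(\infty)v_i/|l(\infty)v_i|$. So $\chi_0$ and the
$\eta_j$, $j\le0$, converge, by Lemma \ref{birkhoff}(c) and
Proposition \ref{finite}(b). By (c), $\mathcal
E(g^{(n)})\to\mathcal E(g)$. Hence the parameters are bounded in
$w^{1/2}\times W^{1/2}\times w^{1/2}$, and precompact in
$\ell^2\times L^2\times\ell^2$. Any limit point lies in the former
space, by Fatou's lemma, and represents $g$, by continuity in
$L^2$. By uniqueness, the parameters converge in the latter space
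to those of $g$. Scheff\'e's lemma, applied to the series
$\mathcal E$, shows that their tails are uniformly small. This is
the required convergence.

If $s>1/2$, we have seen that $F$, $F'$ and $\chi$ converge in
$W^s$. The norms $\|A(g^{(n)})^{-1}\|$ are bounded, so by Lemma
\ref{osc}, Theorem \ref{approx}(b) holds with a single $\delta$.
By (\ref{tails}), $\eta^{(n)}$ and $\zeta^{(n)}$ have uniformly
small tails in $w^s$. They converge in $\ell^2$, hence in $w^s$.
\end{proof}

\begin{remarks}
(a) By translation, $W^{1/2}(S^1,K)$ is a topological manifold
modeled on Hilbert space. This is suggested in the introduction of
\cite{BP}, and proved there for $SU(2)$.

(b) Intersecting over $s$ gives Theorem \ref{old2} for an
arbitrary reduced order, with rapid decrease understood in terms
of $d_j$. For an affine periodic order $d_j$ is comparable to $j$,
and this is the original statement.

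(c) We have not determined whether the invertibility of $A(g)$ can
be omitted from Theorem \ref{measurable}(b) when $s<1/2$.
\end{remarks}

\section{Examples}

\subsection{SU(2)}

Let $\chi(e^{i\theta})=\operatorname{diag}(i\theta,-i\theta)$,
$|\theta|<\pi$, and $\eta=\zeta=0$. Then $\chi\in W^s$ for all
$s<1/2$. But $g=\operatorname{diag}(z,z^{-1})$ has no triangular
factorization, since $A(g)$ has a kernel. So Theorem
\ref{main}(a) fails for every $s<1/2$.

The threshold in Theorem \ref{approx}(c) is also sharp.

\begin{proposition}
There is a $\zeta\in\ell^2$ such that $k_2(\zeta)\in W^s$ for all
$s<1/2$, while $\zeta\notin w^s$ for all $s>0$.
\end{proposition}

\begin{proof}
Let $x_n=1-2^{-n}$, $n\ge1$. For a sequence $y$ with
$y_n\in[x_n,x_{n+1})$, put
$$B_y=\prod_n\frac{y_n-z}{1-y_nz},\qquad F^y=2^{-1/2}(B_x,zB_y).$$
For $0<s<1/2$ the $n$th factor has $W^s$ seminorm
$\lesssim2^{-n(1/2-s)}$. The double integral seminorm is
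subadditive on products of unimodular functions, so $F^y\in W^s$.
Let $\zeta(y)$ be the parameters of $F^y$, and $\theta_y$ the
greatest common inner divisor of its components. By
(\ref{plancherel}) and (\ref{inner}),
\begin{equation}\label{defect}
\sum_j\log(1+|\zeta_j(y)|^2)=S_0+2\log|\theta_y(0)|,\qquad
S_0=-\log(B_x(0)^2/2).
\end{equation}
By Lemma \ref{step}, each $\zeta_j(y)$ is continuous in $y$ for
the $\ell^1$ distance.

Put $N_n=2^{n^2}$, and suppose $y_1,\dots,y_{n-1}$ have been
chosen. If $y_q=x_q$ for all $q\ge n$, then (\ref{defect}) is at
most $S_0+2\log x_n$. So there is $\epsilon_n>0$ such that
$$\sum_{q\ge n}|y_q-x_q|\le\epsilon_n\quad\Longrightarrow\quad
\sum_{j\le N_n}\log(1+|\zeta_j(y)|^2)\le S_0+\log x_n .$$
Choose $y_n$ with $0<y_n-x_n\le2^{-n}\min_{q\le n}\epsilon_q$.

For the resulting sequence $y$, all these inequalities hold, and
$F^y$ is coprime. Hence $F^y=k_2(\zeta)^{-1}\mathbf v$, so
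$k_2(\zeta)\in W^s$ for $s<1/2$, and the full sum (\ref{defect})
equals $S_0$. Therefore $\sum_{j>N_n}|\zeta_j|^2\ge-\log
x_n\ge2^{-n}$. Since $N_n^{2s}2^{-n}\to\infty$, $\zeta$ is in no
$w^s$ with $s>0$.
\end{proof}

Both examples carry over to any $K$ and any reduced order, by
applying the homomorphism $i_\alpha$ of a simple root.

\subsection{SU(3)}

In \cite[Section 3]{PP} it is suggested that affine periodicity
may be essential for smooth loops. Take a reduced order whose walk
passes through the alcoves $C_0+2^n\Theta_1+n\Theta_2$, $n\ge0$.
The wall $(\alpha_2,n)$ then has index $j>2^n$. Give it the
parameter $2^{-n}$, and set all other parameters to zero. By
Theorem \ref{main}, $k_2(\zeta)$ is smooth and has a triangular
factorization. However, its unique parameters satisfy
$\zeta_j>1/j$ infinitely often. So some restriction on the order
is needed in Theorems \ref{old1} and \ref{old2} if decay is
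measured against $j$, and none is needed if it is measured against
$d_j$.

\end{document}
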